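\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Mg}{\overline{\mathcal M}_{g}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\vs}{\varsigma}

\title[The slope of covers of an elliptic curve]{The Slope of Simply Branched Covers of an Elliptic Curve in All Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moving the branch points of a simply branched cover of a fixed elliptic curve, of degree $d$ and genus $g$, gives a one-parameter family $W_{d,g}$. Chen expressed its slope through Hurwitz numbers and left the asymptotic behavior of that expression open. We expand the slope to all orders in $1/g$, uniformly in $d\geq 2$, with quasimodular coefficients. In particular the slope is $\big(\frac{72}{2d+5}+\frac{3\pi^2}{4g^2}\big)\big(1+O(\frac1g)\big)$ for all $d$. We also find an exact recursion for it and determine the slopes of the irreducible components when one branch point moves.
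\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper takes up a question left open by Chen in \cite{C}, concerning a family of covers of an elliptic curve and its position in the moduli space $\Mg$.

Let $\lambda$ be the Hodge class on $\Mg$ and $\delta=\sum\delta_i$ the total boundary. A divisor of class $a\lambda-\sum b_i\delta_i$ with $a,b_i>0$ has \emph{slope} $a/\min b_i$. A complete one-parameter family $W$ has \emph{slope} $s(W)=(W\ldotp\delta)/(W\ldotp\lambda)$. If $W$ is irreducible with smooth general fiber, it lies in every effective divisor of slope less than $s(W)$.

Harris and Morrison \cite{HM} applied this to covers of $\mathbb P^1$ in order to bound the infimum $s_g$ of the slopes of effective divisors. By other methods, Bakker and Grushevsky \cite{BG} recently proved that $s_g$ has order $(\log g)^{-2}$. Finding the slopes of the families of covers is a separate problem, governed by Hurwitz numbers whose degree and genus are both large.

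We recall the family of \cite{C}. Fix an elliptic curve $E$, a smooth complete curve $X$, and $2g-2$ sections of $E\times X\to X$. The sections should not all be disjoint, and they should meet transversely, two at a time, in distinct fibers. Then $W_{d,g}\to X$ parameterizes the connected admissible covers of degree $d$ and genus $g$ simply branched along the sections. We write $W_{d,g}(E)$ when $X=E$, one section is the diagonal and the others are constant.

\begin{definition}\label{defN}
Consider tuples $(\alpha,\beta,\gamma_1,\ldots,\gamma_{2g-2})$ generating a transitive subgroup of $S_d$, where the $\gamma_i$ are transpositions and $\beta^{-1}\alpha^{-1}\beta\alpha=\gamma_1\cdots\gamma_{2g-2}$. Up to simultaneous conjugation, let $N_0+N_1$ be the number of tuples with $\gamma_1=\gamma_2$, and $N_3$ the number for which $\gamma_1\gamma_2$ is a $3$-cycle.
\end{definition}

\begin{proposition}[{\cite[Theorem 1.11]{C}}]\label{chen}
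One has
$$s(W_{d,g})=\frac{72(N_0+N_1)}{9(N_0+N_1)+N_3}.$$
\end{proposition}

Chen evaluated this for $d=2$, and for $g=2$ with $d$ odd. The numbers involved have since been understood in two extreme regimes. When $d$ is fixed and $g\to\infty$, the trivial and sign characters dominate, see for instance \cite{L}. When $d\to\infty$ first, the counts are governed by volumes of strata of abelian differentials \cite{EO}. The large genus behavior of these volumes was found by Chen, M\"oller and Zagier \cite{CMZ} and by Aggarwal \cite{A}. We know of no estimate for the slope in the literature between the two regimes.

Our main result covers the whole range of $d$, to every order in $1/g$. Let $E_2,E_4,E_6$ be the Eisenstein series, and put
$$D=q\frac{\partial}{\partial q},\qquad P=\sum_{k\geq1}\sigma_1(k)q^k=\frac{1-E_2}{24}.$$

\begin{theorem}\label{main}
There are bounded functions $\phi_2,\phi_3,\ldots$ on $(0,\infty)$ such that, for every $r\geq3$ and all $d,g\geq2$,
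$$s(W_{d,g})=\frac{72}{2d+5}+\sum_{n=2}^{r-1}\frac{\phi_n(4g/d)}{g^n}+O(g^{-r}),$$
with an implied constant depending only on $r$. Each $\phi_n(\rho)$ is a polynomial over $\mathbb Q$ in $\rho$ and the values of $E_2,E_4,E_6$ at $q=e^{-\rho}$, and decays exponentially as $\rho\to\infty$. The first two are
$$\phi_2=\frac92\rho^2P,\qquad \phi_3=\frac9{16}\rho^3\big((14-4\rho)DP-\rho D^2P-9P\big).$$
\end{theorem}

\begin{corollary}\label{simple}
Uniformly for $d\geq2$,
$$s(W_{d,g})=\Big(\frac{72}{2d+5}+\frac{3\pi^2}{4g^2}\Big)\Big(1+O\Big(\frac1g\Big)\Big).$$
\end{corollary}

So the slope falls like $36/d$ until $d$ has order $g^2$, and then levels off. In particular, letting $d\to\infty$ as proposed in \cite{C} can only give a lower bound of order $g^{-2}$ for $s_g$. We obtain no new bound for $s_g$ itself.

The proof rests on two enumerative results. For a box $\square$ of a partition $\mu$, let $c=c(\square)$ be its content, that is, its column index minus its row index. Put
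$$Z(q,z,y)=\sum_\mu\prod_{\square\in\mu}qe^{zc+yc^2},\qquad \log Z=F+yM+O(y^2).$$
Write $F=\sum F_b(q)z^b/b!$ with $F_b=\sum F_{d,b}q^d$, and use the same convention for $M$ and for the series $R,R^*$ below. The number $F_{d,b}$ counts connected degree $d$ covers of $E$ with $b$ simple branch points, weighted by $1/|\mathrm{Aut}|$. We will see in Section \ref{secslope} that $F$ and $M$ determine the slope.

Let $\langle\cdot\rangle$ denote the average over partitions with weights $Z(q,z,0)^{-1}\prod_\square qe^{zc}$. Put $\vs(t)=2\sinh(t/2)$ and
$$G(t)=1+\vs(t)^2\Big\langle\sum_\square e^{tc}\Big\rangle=1+DF\,t^2+\frac{\partial F}{\partial z}\,t^3+\Big(\frac M2+\frac{DF}{12}\Big)t^4+\cdots.$$

\begin{theorem}\label{recursion}
The series $G$ is determined by $G(0)=1$ and
$$G'(t)=2\vs(t)\sum_{n,w\geq1}q^{nw}\cosh\Big(\frac{wt}2\Big)\,\frac{\vs(w(t+nwz))}{\vs(t+nwz)}\,G(t+nwz).$$
\end{theorem}

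This computes every $s(W_{d,g})$ exactly. The recursion is linear and has nonnegative coefficients, which is what allows us to handle arbitrarily large $d$.

For the second result, put $Q(\ell)=\ell(\ell-1)(2\ell-1)/6$ and define $R$ and $R^*$ by
\begin{equation}\label{defR}
\frac{Z(qe^{y-z},z-2y,y)}{Z(q,z,y)}=R+yR^*+O(y^2).
\end{equation}

\begin{theorem}\label{count}
Fix $0<\epsilon<1/2$. There is $\kappa>0$ such that for all large even $b$, uniformly in $d\geq2$,
\begin{align*}
F_{d,b}&=2\sum_{i\leq\epsilon b}\binom bi\sum_{k=0}^{d-2}R_{k,i}\binom{d-k}2^{b-i}+O\Big(e^{-\kappa b}\binom d2^b\Big),\\
M_{d,b}&=2\sum_{i\leq\epsilon b}\binom bi\sum_{k=0}^{d-2}\big(Q(d-k)R_{k,i}+R^*_{k,i}\big)\binom{d-k}2^{b-i}+O\Big(e^{-\kappa b}d^3\binom d2^b\Big).
\end{align*}
\end{theorem}

For fixed $q$, a large genus relation of this shape for $F_b(q)$ was found numerically by Okuyama and Sakai \cite{OS}, see also \cite{CGW}. Our proof uses the circle method. On the major arc it starts from the product formula of Dijkgraaf \cite{D} and Kaneko and Zagier \cite{KZ}. It then adapts two ideas that \cite{CMZ} applies to formal series at $q=1$: the use of a Gaussian integral, and the principle that a function of a rapidly divergent series is dominated by the terms with one large factor. The minor arcs are controlled by Theorem \ref{recursion}.

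We turn to components. The \emph{index} of a cover of $E$ is the degree of the largest unramified cover through which it factors. A cover of index $1$ is \emph{primitive}. It was suggested in \cite[Remark 2.4]{C} that all components of the family have the same slope.

\begin{theorem}\label{components}
The slope of a component of $W_{d,g}(E)$ of index $m$ is a number $s^\circ_{d/m,g}$ depending only on $d/m$ and $g$. The numbers $s^\circ_{d,g}$ satisfy the expansion of Theorem \ref{main}, with the same $\phi_n$. Hence all components have the same slope if $d$ is prime, but not if $d$ is composite and $g$ is large in terms of $d$.
\end{theorem}

For $d=2$, Chen showed that effective divisors of slope less than $8$ contain the bielliptic locus. This extends to all degrees.

\begin{corollary}\label{base}
There is an absolute constant $C$ with the following property. An effective divisor on $\Mg$ of slope less than $\frac{72}{2d+5}-Cg^{-3}$ contains every curve that is a simply branched degree $d$ cover of an elliptic curve.
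\end{corollary}

Section 2 is devoted to Theorems \ref{recursion} and \ref{count}. In Section 3 we deduce the statements about slopes. We work over $\mathbb C$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line and never depend on $d$, $g$, $b$ or $q$. A quasimodular form means an element of $\mathbb Q[E_2,E_4,E_6]$.

\section{The enumeration of covers}

We first express the slope through $F$ and $M$. We then prove the recursion, and estimate $F_b$ and $M_b$ on a circle.

\subsection{Slope}\label{secslope}

Let $b=2g-4$. Let $A_{d,b}$ and $B_{d,b}$ be the analogues of $N_0+N_1$ and $N_3$ in which covers are weighted by $1/|\mathrm{Aut}|$. Equivalently, they are the numbers of tuples divided by $d!$. Let $A^\circ_{d,b}$ and $B^\circ_{d,b}$ count the primitive covers among them.

\begin{proposition}\label{AB}
We have
\begin{gather}
A_{d,b}=\binom d2F_{d,b}+\frac12\sum_{i=0}^b\binom bi\sum_{k=1}^{d-1}kF_{k,i}\,(d-k)F_{d-k,b-i},\label{eqA}\\
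B_{d,b}=3(M_{d,b}-A_{d,b}),\label{eqB}\\
A_{d,b}=\sum_{m|d}\sigma_1(m)m^bA^\circ_{d/m,b},\qquad B_{d,b}=\sum_{m|d}\sigma_1(m)m^bB^\circ_{d/m,b}.\label{eqprim}
\end{gather}
Moreover $N_3=B_{d,b}$ and $N_0+N_1=A_{d,b}+2\sigma_1(d/2)(d/2)^b$, where the last term is omitted for odd $d$.
\end{proposition}

\begin{proof}
Suppose $\gamma_1=\gamma_2$ and delete both. If the remaining tuple is transitive, the deleted transposition was arbitrary. Otherwise there are two orbits, of sizes $k$ and $d-k$, and it joined them. This gives \eqref{eqA}.

The class sums of transpositions and of $3$-cycles act on the representation $\mu$ by $\sum c$ and $\sum c^2-\binom{|\mu|}2$. By the Frobenius formula and the exponential formula, connected covers with one $3$-cycle and any number of transpositions have generating function
$$\Big\langle\sum_\square c^2-\binom{|\mu|}2\Big\rangle=M-\frac12\big(D^2F-DF+(DF)^2\big).$$
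By \eqref{eqA}, the subtracted series is the generating function of $A_{d,b}$. A $3$-cycle is a product of two transpositions in three ways, so \eqref{eqB} follows.

A cover of index $m$ consists of an unramified cover $E'\to E$ of degree $m$, a lift of each of the $b+2$ branch points, and a primitive cover of $E'$ branched at the lifts. The weighted number of choices of $E'$ is $\sigma_1(m)/m$. Place the first two branch points close together. Then $\gamma_1$ and $\gamma_2$ are disjoint unless the two lifts are also close together. This leaves $m^{b+1}$ choices of lifts and proves \eqref{eqprim}.

An automorphism of a simply branched cover fixes each ramification point. So there is at most one nontrivial automorphism, and it is an involution with $2g-2$ fixed points, whose quotient has genus one. It therefore exists exactly when the index is $d/2$. Since $A^\circ_{2,b}=2$ and $B^\circ_{2,b}=0$, the last assertion follows.
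\end{proof}

With weighted counts, the fraction in Proposition \ref{chen} becomes
\begin{equation}\label{weighted}
s^*_{d,g}=\frac{24A_{d,b}}{2A_{d,b}+M_{d,b}}.
\end{equation}
It equals $s(W_{d,g})$ when $d$ is odd.

\begin{example}
For $d=3$ and $g=2$ one finds $A_{3,0}=7$ and $M_{3,0}=10$. The slope is $7$, in agreement with \cite[Section 3.4]{C}.
\end{example}

The series $F$ and $M$ are even in $z$. They have nonnegative coefficients, in the case of $M$ by \eqref{eqB}. We have $DF_0=P$, and the series $F_b$ for $b>0$ and $M_b$ for $b\geq0$ are quasimodular \cite{D,KZ,BO}.

\begin{lemma}\label{sign}
We have $R_0=1$, $R_1=-P$ and $R_0^*=P$. Apart from $R_0$, the series $(-1)^iR_i$ and $(-1)^iR_i^*$ are quasimodular forms with nonnegative coefficients and no constant term. The coefficients of $(-1)^{i+1}R_{i+1}$ are at least those of $DF_i$.
\end{lemma}

\begin{proof}
Replace $z$ by $-z$ in \eqref{defR}. Modulo $y^2$, the left side becomes
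$$\exp\big((F+yM)(qe^{y+z},z+2y)-(F+yM)(q,z)\big).$$
The exponent has nonnegative coefficients, and it is the sum of $(y+z)DF$ and further terms with nonnegative coefficients. The series $F_0$ enters only through its derivatives. All the claims follow by expanding.
\end{proof}

\subsection{Recursion}

Encode a partition $\mu$ by placing particles at the sites $\mu_i-i+\frac12$ of $\mathbb Z+\frac12$. The other sites are holes. Let $\chi_x$ be $1$ at particles and $0$ at holes. Adding a box of content $c$ moves a particle from $c-\frac12$ to $c+\frac12$. For every integer $c$, the number of holes below $c$ minus the number of particles above $c$ equals $c$.

\begin{proof}[Proof of Theorem \ref{recursion}]
Put
$$G_\mu(t)=1+\vs(t)^2\sum_{\square\in\mu}e^{tc}=1+\vs(t)\sum_x(\chi_x-\mathbf 1_{x<0})e^{tx},$$
so that $G=\langle G_\mu\rangle$. We claim that
\begin{equation}\label{hooks}
G_\mu'(t)=\vs(t)\sum_{x>x'}\chi_x(1-\chi_{x'})(e^{tx}+e^{tx'}).
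\end{equation}
Both sides vanish for the empty partition. Add a box of content $c$. The sum gains the pair $(c+\frac12,c-\frac12)$, which contributes $2\cosh(t/2)e^{tc}$. The other pairs contribute an additional $\vs(t)e^{tc}$ for each hole below $c-\frac12$, and $-\vs(t)e^{tc}$ for each particle above $c+\frac12$. So the right side increases by
$$\vs(t)e^{tc}\big(2\cosh(t/2)+c\,\vs(t)\big)=\big(\vs(t)^2e^{tc}\big)'.$$
This proves \eqref{hooks}.

Now write $x=c+w/2$ and $x'=c-w/2$ with $w\geq1$. Moving a particle from $x'$ to $x$ multiplies the weight of a partition by $q^we^{wcz}$. Hence
$$\langle\chi_x(1-\chi_{x'})\rangle=q^we^{wcz}\langle\chi_{x'}(1-\chi_x)\rangle,$$
a relation familiar for free fermions with a fixed number of particles \cite{S}. Since $\chi_{x'}(1-\chi_x)=\chi_x(1-\chi_{x'})+\chi_{x'}-\chi_x$, it gives
$$\langle\chi_x(1-\chi_{x'})\rangle=\sum_{n\geq1}q^{nw}e^{nwcz}\langle\chi_{x'}-\chi_x\rangle.$$
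Average \eqref{hooks} and substitute this. We have $e^{tx}+e^{tx'}=2\cosh(wt/2)e^{tc}$, and the second expression for $G_\mu$ gives
$$\sum_c(\chi_{c-w/2}-\chi_{c+w/2})e^{\tau c}=\frac{\vs(w\tau)}{\vs(\tau)}G_\mu(\tau).$$
Taking $\tau=t+nwz$ yields the equation. It determines $G$ by induction on the degree in $q$.
\end{proof}

\subsection{Major arcs}

Write $q=e^{-\eta}$ with $\eta=h+\ii\theta$, where $h>0$ and $|\theta|\leq\pi$, and let $q^x=e^{-\eta x}$. Fix a small absolute constant $h_0>0$. Call $q$ \emph{minor} if $h\leq h_0$ and $|\theta|>3h$, and \emph{major} otherwise. Put
$$a_j=(2j)!\,2^{-j}h^{-2j-1}(1+\sqrt h).$$
We will use the following inequality, valid for $m\geq1$, $v>0$ and $x_0\geq1$:
\begin{equation}\label{gamma}
\sum_{x\in x_0+\mathbb Z_{\geq0}}x^me^{-vx}\leq m!\,v^{-m-1}(1+\sqrt v).
\end{equation}
Indeed, the sum is at most the integral over $(0,\infty)$ plus the largest term. Each term is at most $x^{m+1/2}e^{-vx}$, which is at most $m!\,v^{-m-1/2}$ by Stirling's formula.

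Let $\zeta=e^{\ii u}$. For a continuous $2\pi$-periodic function $f(u)$ define
$$\vartheta(f)=\frac1{2\pi}\int_{-\pi}^{\pi}f(u)\sum_{n\in\mathbb Z}q^{n^2/2}\zeta^n\,du=\frac1{\sqrt{2\pi\eta}}\int_{\mathbb R}f(u)e^{-u^2/2\eta}\,du.$$
If $h>h_0$, let $\|f\|$ be the supremum of $|f|$ on $\mathbb R$. If $h\leq h_0$, we require $f$ to extend holomorphically to the disc $|u|\leq\frac12$, and take the supremum over both $\mathbb R$ and this disc.

\begin{lemma}\label{laplace}
If $h_0$ is small enough, there are $\delta_0,C>0$ such that for major $q$ and $\|V\|\leq\delta_0a_0$ we have $\vartheta(e^V)\neq0$ and
$$\Big|\frac{\vartheta(fe^V)}{\vartheta(e^V)}\Big|\leq C\|f\|,\qquad|\log\vartheta(e^V)|\leq C\|V\|.$$
\end{lemma}

\begin{proof}
The second bound follows from the first, because
$$\log\vartheta(e^V)=\int_0^1\frac{\vartheta(Ve^{tV})}{\vartheta(e^{tV})}\,dt.$$

Suppose $h\leq h_0$. Then $|\eta|\leq4h$ and $\operatorname{Re}(1/2\eta)\geq1/(20h)$. Put $\psi(u)=V(u)-u^2/2\eta$. On $|u|\leq\frac14$, Cauchy's estimate gives $|V'|,|V''|\leq C\delta_0/h$. So for small $\delta_0$ the map $u\mapsto\eta V'(u)$ is a contraction of this disc. Its fixed point $u_0=O(\delta_0)$ is a critical point of $\psi$. We have $|\psi(u_0)|\leq C\delta_0/h$, and
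$$|\psi(u_0+v)-\psi(u_0)+v^2/2\eta|\leq C\delta_0v^2/h\qquad(-\tfrac18\leq v\leq\tfrac18).$$
In the Gaussian integral, replace $[-\frac18,\frac18]$ by its translate by $u_0$ and two short connecting segments. On the translate, $(2\pi\eta)^{-1/2}e^{\psi-\psi(u_0)}$ has integral $1+O(\delta_0)+O(e^{-\kappa/h})$, and its modulus has integral $O(1)$. On the rest of the contour, its modulus has integral $O(h^{-1/2}e^{-\kappa/h})$. The first bound follows when $\delta_0$ and $h_0$ are small.

Suppose $h>h_0$. Then $a_0\leq C$ and $|\vartheta(f)|\leq C\|f\|$. After decreasing $\delta_0$ we have $|\vartheta(e^V)-1|\leq\frac12$, and the first bound follows again.
\end{proof}

Consider the product
$$\Xi(z,y)=\prod_{\pm}\prod_{\ell\geq1}\Big(1+\zeta^{\pm1}q^{\ell-1/2}e^{\pm z\binom\ell2+yQ(\ell)}\Big).$$
Its terms record particles at the sites $\ell-\frac12$ and holes at the sites $\frac12-\ell$. Moving a particle from $c-\frac12$ to $c+\frac12$ multiplies a term by $qe^{zc+yc^2}$. Hence the coefficient of $\zeta^0$ is $Z$. The coefficient of $\zeta^{-1}$ comes from partitions shifted down by one site, so it is
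$$q^{1/2}\sum_\mu\prod_{\square\in\mu}qe^{z(c-1)+y(c-1)^2}=q^{1/2}Z(qe^{y-z},z-2y,y).$$
Let $V=\sum_{j\geq0}V_jz^j/j!$ be the part of $\log(\Xi(z,y)/\Xi(0,0))$ of degree at most one in $y$. By the Jacobi triple product, modulo $y^2$ we have
\begin{equation}\label{product}
\log\vartheta(e^V)=F-F_0+yM,\qquad\frac{\vartheta(\zeta^{\pm1}e^V)}{\vartheta(e^V)}=q^{1/2}(R+yR^*)(q,\pm z).
\end{equation}
For $j\geq1$ put
$$\Pi_j=\sum_{\ell\geq2}q^\ell\binom\ell2^j(1+yQ(\ell)),\qquad V_j^\circ=(\zeta+(-1)^j\zeta^{-1})q^{-1/2}\Pi_j.$$
Given an even $b\geq 2$, set
$$y_0=h^3/b^4,\qquad z_0=5h^2/(2b).$$

\begin{lemma}\label{blocks}
For major $q$, $|y|\leq y_0$ and $1\leq j\leq b$,
$$\|V_0\|\leq Ca_0/b,\qquad\|V_j^\circ\|\leq Ca_j,\qquad\|V_j-V_j^\circ\|\leq C(8/9)^ja_j.$$
\end{lemma}

\begin{proof}
Let $L(v)=\log(1+e^v)$, $x=\ell-\frac12$ and $v=\pm\ii u-\eta x$. Then
$$V_j=\sum_\pm(\pm1)^j\sum_{\ell\geq2}\binom\ell2^j\big(L^{(j)}(v)+yQ(\ell)L^{(j+1)}(v)\big),$$
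where the term without $y$ is omitted for $j=0$. Replacing each derivative of $L$ by $e^v$ gives $V_j^\circ$. Note that $\binom\ell2\leq x^2/2$ and $Q(\ell)\leq x^3$.

Suppose that $u$ is real, or that $|u|\leq\frac12$ and $hx\geq1$. Then
$$L^{(j)}(v)=\sum_{n\geq1}(-1)^{n-1}n^{j-1}e^{nv},\qquad|e^{nv}|\leq2e^{-(n+1)hx/2}.$$
By \eqref{gamma}, the terms with a given $n$ and without $y$ contribute at most
$$Cn^{j-1/2}\Big(\frac2{n+1}\Big)^{2j+1}a_j\leq Cn^{-3/2}\Big(\frac{4n}{(n+1)^2}\Big)^ja_j.$$
The terms with $y$ obey the same bound with an extra factor $(j+1)^3/b^4$, also for $j=0$. For $n\geq2$ we have $4n/(n+1)^2\leq8/9$.

It remains to treat $h\leq h_0$, $|u|\leq\frac12$ and $hx<1$. Here $|\theta|\leq3h$, so $v$ has distance at least $\pi/\sqrt{10}-\frac12>0.49$ from the poles of $L'$. Thus $|L^{(j)}(v)|+|L^{(j+1)}(v)|+|e^v|\leq C4^jj!$. There are at most $1/h$ such $x$. They contribute at most $C2^jj!\,h^{-2j-1}\leq C(8/9)^ja_j$, with an extra factor $b^{-4}$ for the terms with $y$.
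\end{proof}

Define $\widetilde F_b$ and $\widetilde M_b$ by
$$\widetilde F_b+y\widetilde M_b\equiv2\sum_{i\leq\epsilon b}\binom bi(R_i+yR_i^*)\Pi_{b-i}\pmod{y^2}.$$
Their coefficients of $q^d$ are the main terms in Theorem \ref{count}. For $i\leq b/2$ we record that
\begin{equation}\label{geometric}
\binom bi\,i!\,z_0^{-i}\,\frac{a_{b-i}}{a_b}=\prod_{l=b-i+1}^b\frac{2b}{5(2l-1)}\leq\Big(\frac25\Big)^i.
\end{equation}

\begin{proposition}\label{major}
There is an absolute even constant $b_0$ such that for even $b\geq b_0$, $i\leq b/2$ and major $q$,
\begin{gather}
|q|^{1/2}\big(|R_i|+y_0|R_i^*|\big)\leq C\,i!\,z_0^{-i},\label{majR}\\
|F_b|+y_0|M_b|\leq Ca_b,\qquad|F_b-\widetilde F_b|+y_0|M_b-\widetilde M_b|\leq Ce^{-\kappa b}a_b.\label{majF}
\end{gather}
\end{proposition}

\begin{proof}
Let $V^-=\sum_{j\leq b/2}V_jz^j/j!$. For $|z|\leq z_0$ and $|y|\leq y_0$, Lemma \ref{blocks} and Stirling's formula give
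$$\|V^-\|\leq Ca_0\Big(\frac1b+\sum_{j=1}^{b/2}\Big(\frac{5j}{eb}\Big)^j\Big)\leq\frac{Ca_0}b,$$
because $5/(2e)<1$. So Lemma \ref{laplace} applies to $V^-$ when $b\geq b_0$. Write $\mathbb E(f)=\vartheta(fe^{V^-})/\vartheta(e^{V^-})$. Cauchy's estimate in $z$ gives
\begin{equation}\label{cauchy}
\big|\partial_z^i\mathbb E(f)|_{z=0}\big|\leq C\,i!\,z_0^{-i}\|f\|.
\end{equation}
The series $V^-$ and $V$ agree through order $b/2$. Take $f=\zeta$, use \eqref{product}, and apply Cauchy's estimate in $y$. This proves \eqref{majR}.

The square of $V-V^-$ vanishes modulo $z^{b+1}$. Hence, at $z=0$,
$$\partial_z^b\log\vartheta(e^V)=\partial_z^b\log\vartheta(e^{V^-})+\sum_{i<b/2}\binom bi\partial_z^i\mathbb E(V_{b-i}).$$
The first term on the right is at most $Cb!\,z_0^{-b}a_0\leq C(e/5)^ba_b$. By \eqref{geometric} and \eqref{cauchy}, the $i$-th summand is at most $C(2/5)^ia_b$. So the whole expression is $O(a_b)$, and the summands with $i>\epsilon b$ total $O(e^{-\kappa b}a_b)$. Replacing $V_{b-i}$ by $V^\circ_{b-i}$ in the others costs
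$$C\sum_i(8/9)^{b-i}(2/5)^ia_b\leq C(8/9)^ba_b.$$
By \eqref{product}, and since $b$ is even, what remains is $\widetilde F_b+y\widetilde M_b+O(y^2)$. Cauchy's estimate in $y$ now gives \eqref{majF}.
\end{proof}

\begin{corollary}\label{growth}
For all $h>0$ and $i\geq1$,
$$|R_i(e^{-h})|+h^3|R_i^*(e^{-h})|\leq(Ci/h)^{2i},$$
with an absolute constant $C$.
\end{corollary}

\begin{proof}
By Lemma \ref{sign}, $|R_i(e^{-h})|\leq e^{-h/3}|R_i(e^{-2h/3})|$, and likewise for $R_i^*$. Apply \eqref{majR} at $q=e^{-2h/3}$ with $b=\max(2i,b_0)$.
\end{proof}

\subsection{Minor arcs}

In this subsection $h\leq h_0$. Integrals and $L^p$ norms are taken with respect to $d\theta$ over $3h<|\theta|\leq\pi$.

\begin{proposition}\label{minor}
Let $U(q)$ be the coefficient of $t^jz^b$ in $G$, where $j+b\geq4$. If $h_0$ is small enough, then
$$\int|U(q)|\,d\theta\leq Ch\,(0.9)^{j+b}\,U(e^{-h}).$$
\end{proposition}

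\begin{proof}
Expand
$$2\vs(t)\cosh\Big(\frac{wt}2\Big)\frac{\vs(w\tau)}{\vs(\tau)}=\sum_{\nu_1,\nu_2\ \mathrm{even}}p_{\nu_1,\nu_2}(w)\,t^{\nu_1+1}\tau^{\nu_2}.$$
The polynomials $p_{\nu_1,\nu_2}$ are nonnegative at positive integers. For $i\geq0$, call
$$K(q)=\sum_{n,w\geq1}(nw)^i\,p_{\nu_1,\nu_2}(w)\,q^{nw}$$
a \emph{kernel of type} $\nu=\nu_1+\nu_2$. By iterating Theorem \ref{recursion}, $U$ is a nonnegative combination of products of kernels whose types satisfy $\sum(\nu+2)=j+b$. Put $\widehat K=K(q)/K(e^{-h})$. We will show that
\begin{equation}\label{kernel}
\begin{gathered}
\|\widehat K\|_\infty\leq0.81\cdot2^{-\nu},\\
\|\widehat K\|_1\leq C2^{-\nu}h\ \text{ if }\nu\geq2,\qquad\|\widehat K\|_2\leq C\sqrt h\ \text{ if }\nu=0.
\end{gathered}
\end{equation}
This suffices. Each product has a factor with $\nu\geq2$ or two factors with $\nu=0$. Apply the $L^1$ or $L^2$ bound to those factors, and the $L^\infty$ bound to the rest.

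For $m\geq1$, Poisson summation gives
\begin{equation}\label{poisson}
\Lambda_m(q):=\sum_{w\geq1}w^mq^w=m!\sum_{k\in\mathbb Z}(\eta+2\pi\ii k)^{-m-1}.
\end{equation}
With $m=i+\nu+1$, put
$$T_{i,\nu}=\frac{h^{m+1}}{m!}\sum_{n\geq1}n^i\Lambda_m(q^n).$$
By \eqref{gamma}, the $n$-th term of $T_{i,\nu}$ is at most $n^{-\nu-2}(1+\sqrt{nh})$ on the whole circle. By \eqref{poisson}, its $L^1$ norm is at most $\pi hn^{-\nu-1}$. On the minor arcs, the term $n=1$ is at most
$$3^{-\nu}\sum_k\frac{h^2}{h^2+(\theta+2\pi k)^2}\leq3^{-\nu}\big(0.1+O(h^2)\big),$$
and its $L^1$ norm is at most $3^{-\nu}\pi h$. Since $0.1+\sum_{n\geq2}n^{-2}<0.75$, summing over $n$ gives
$$\|T_{i,\nu}\|_\infty\leq0.75\cdot2^{-\nu},\qquad\|T_{i,\nu}\|_1\leq C2^{-\nu}h\quad(\nu\geq2).$$
Applying $\|f\|_2^2\leq\|f\|_\infty\|f\|_1$ to each term gives $\|T_{i,0}\|_2\leq C\sqrt h\sum n^{-5/4}$. At the real point, \eqref{gamma} and \eqref{poisson} give $1-O(h^2)\leq T_{i,\nu}(e^{-h})\leq C$.

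Finally we compare $K$ with $T_{i,\nu}$. The coefficient of $t^{\nu_1}\tau^{\nu_2}$ in $2\cosh(wt/2)\vs(w\tau)/\tau$ is
$$\frac{2^{1-\nu}w^{\nu+1}}{\nu_1!\,(\nu_2+1)!}.$$
The series $\vs(t)/t$ and $t/\vs(t)$ are even, with $l$-th coefficient at most $2^{-l}$ in modulus. Hence $p_{\nu_1,\nu_2}(w)=\sum p^{(l)}w^{\nu+1-l}$, summed over even $l\leq\nu$, and Vandermonde's identity gives
$$|p^{(l)}|\leq p^{(0)}\frac{(\nu+1)!}{(\nu+1-l)!}\leq p^{(0)}\frac{m!}{(m-l)!}.$$
So $K$ is a positive multiple of $T_{i,\nu}+\sum_{l\geq2}\varepsilon_lh^lT_{i,\nu-l}$ with $|\varepsilon_l|\leq1$. The bounds for $T$ now imply \eqref{kernel} when $h_0$ is small. In the $L^1$ bound, the term $l=\nu$ is estimated by its $L^2$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
We first show that for every $h>0$,
\begin{equation}\label{circle}
\int_{-\pi}^{\pi}\big(|F_b-\widetilde F_b|+y_0|M_b-\widetilde M_b|\big)\,d\theta\leq Ce^{-\kappa b}\min(h,1)\,a_b.
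\end{equation}
The major arc is covered by \eqref{majF}. On the minor arcs we bound the four series separately.

The series $F_b$, $DF_b$ and $6M_b+DF_b$ are positive multiples of coefficients of $G$. Moreover $dF_{d,b}\leq2A_{d,b}\leq2M_{d,b}$. So Proposition \ref{minor} and \eqref{majF}, applied at $q=e^{-h}$, give
$$\int(|F_b|+y_0|M_b|)\,d\theta\leq Ch\,(0.9)^ba_b.$$
Next, \eqref{poisson} gives $\|\Lambda_m\|_1\leq Cm!\,(3h)^{-m}$. Expand $\binom\ell2^j$ and $Q(\ell)\binom\ell2^j$ in powers of $\ell$, and use $\binom jl(2j-l)!\leq(2j)!$. This gives $\|\Pi_j\|_1\leq Ch\,9^{-j}a_j$ for $j\leq b$ and $|y|\leq y_0$. By Lemma \ref{sign}, $|R_i|$ and $|R_i^*|$ are largest at $q=e^{-h}$. Hence \eqref{geometric} and \eqref{majR} give
$$\int(|\widetilde F_b|+y_0|\widetilde M_b|)\,d\theta\leq Ch\,3^{-b}a_b.$$
This proves \eqref{circle}.

Now take $h=2b/d$ and extract the coefficient of $q^d$. We have $y_0^{-1}=bd^3/8$, and Stirling's formula gives
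$$e^{hd}\min(h,1)\,a_b\leq C\sqrt b\,(d^2/2)^b.$$
Since $d^2/2=\frac d{d-1}\binom d2$, the theorem follows for all $d$ larger than a constant, after decreasing $\kappa$.

For each of the finitely many remaining $d$, the coefficient of $q^d$ in $\log Z$ is a finite combination of exponentials $e^{mz+m'y}$. The one-row and one-column partitions give $e^{\pm\binom d2z+Q(d)y}$, and all other terms have $|m|<\binom d2$. Thus $F_{d,b}$ and $M_{d,b}$ agree with the terms $k=0$ of the theorem up to an exponentially small relative error. The coefficients of $q^k$ in $R$ and $R^*$ are combinations of $e^{mz}$ with $|m|\leq\binom{k+1}2$. For $1\leq k\leq d-2$ we have $\binom{d-k}2+\binom{k+1}2<\binom d2$, so those terms are exponentially smaller as well.
\end{proof}

\section{Applications}

We now convert Theorem \ref{count} into statements about slopes. From here on $b=2g-4$ and $\rho=4g/d$, and quasimodular forms are evaluated at $q=e^{-\rho}$. The slopes in question lie in $[0,8]$, so in proving the expansions we may assume that $g$ is large.

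\subsection{The slope of $W_{d,g}$}

Let $\mathcal Q_a$ be the space of quasimodular forms $U=\sum_{k\geq1}U_kq^k$ such that $\sum|U_k|e^{-hk}=O(h^{-a})$ for $h>0$. Both $\mathcal Q_a$ and $D\mathcal Q_a$ lie in $\mathcal Q_{a+1}$, and $\mathcal Q_a\mathcal Q_{a'}\subset\mathcal Q_{a+a'}$. Lemma \ref{sign} and Corollary \ref{growth} show that
\begin{equation}\label{classes}
R_i\in\mathcal Q_{2i}\quad(i\geq1),\qquad R_i^*\in\mathcal Q_{2i+3},\qquad DF_i\in\mathcal Q_{2i+2}.
\end{equation}
Let $\mathcal B$ be the $\mathbb Q$-span of the functions $\rho^aU(e^{-\rho})$ with $U\in\mathcal Q_a$ and $a\geq0$. Its elements are bounded and decay exponentially as $\rho\to\infty$. It is closed under products and under multiplication by $\rho$.

\begin{definition}
A function of $(d,g)$ is \emph{regular of order $n$} if there are $\psi_l\in\mathcal B$ such that, for every $r$, it equals $\sum_{n\leq l<r}\psi_l(\rho)g^{-l}+O(g^{-r})$ uniformly in $d\geq2$.
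\end{definition}

Orders add under products. Since $1/d=\rho/4g$, multiplication by $1/d$ raises the order by one. By Taylor's formula, regularity is preserved under multiplication by a rational function of $1/d$, defined over $\mathbb Q$ and without poles on $[0,\frac12]$.

Put $\omega_k=\binom{d-k}2/\binom d2$ for $k\leq d-2$, and $\omega_k=0$ for larger $k$. Note that $\omega_k\leq e^{-2k/d}$.

\begin{lemma}\label{expand}
Let $U\in\mathcal Q_a$, let $m$ be a fixed integer, and let $f$ be a rational function over $\mathbb Q$ without poles on $[0,1]\times[0,\frac12]$. Then
$$d^{-a}\sum_{k=1}^{d-2}U_k\,f\Big(\frac kd,\frac1d\Big)\,\omega_k^{2g-m}$$
is regular of order $a$. Its expansion is obtained termwise from the Taylor series of $f$ and from
$$\omega_k^{2g-m}=e^{-\rho k}\Big(1+\frac{2mk}d-\frac{\rho(k^2+k)}{2d}+\cdots\Big).$$
\end{lemma}

\begin{proof}
Put $v=\rho k$, so that $\rho\leq v$ and $k/d=v/4g$. For $k\leq d-2$,
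$$\omega_k=\Big(1-\frac v{4g}\Big)\Big(1-\frac v{4g-\rho}\Big).$$
For $v\leq g^{1/3}$, Taylor's formula in $1/g$ gives polynomials $\pi_l$ over $\mathbb Q$ with
$$f\,\omega_k^{2g-m}=e^{-v}\sum_{l<r}\pi_l(v,\rho)g^{-l}+O(g^{-r}e^{-v/2}).$$
This also holds for $v>g^{1/3}$, reading the left side as $0$ when $k>d-2$, because then every term is $O(g^{-r}e^{-v/2})$. Multiply by $d^{-a}U_k=(\rho/4g)^aU_k$ and sum over all $k\geq1$. A monomial $v^n$ produces a multiple of $\rho^{a+n}D^nU\in\mathcal B$, and the errors total $O(g^{-a-r})$.
\end{proof}

Define $\alpha$, $\alpha^*$ and $\beta$ by
\begin{gather*}
F_{d,b}=2\binom d2^b(1+\alpha),\qquad M_{d,b}=2Q(d)\binom d2^b(1+\alpha^*),\\
A_{d,b}=\binom d2F_{d,b}+2d^3\binom d2^b\beta.
\end{gather*}

\begin{proposition}\label{regular}
The functions $\alpha$, $\alpha^*-\alpha$ and $\beta$ are regular of orders $1$, $2$ and $2$ respectively. Moreover,
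\begin{gather*}
\alpha=-\frac\rho dP+O(g^{-2}),\qquad\alpha^*-\alpha=\frac{3\rho}{d^2}DP+O(g^{-3}),\\
\beta=\frac P{d^2}+\frac1{d^3}\Big(7DP-\frac\rho2(DP+D^2P)-\rho P^2\Big)+O(g^{-4}).
\end{gather*}
\end{proposition}

\begin{proof}
For $1\leq i\leq b/2$ we have $\omega_k^{b-i}\leq e^{-bk/d}$. Apply Corollary \ref{growth} with $h=b/d$. It shows that the $i$-th terms in Theorem \ref{count}, divided by $\binom d2^b$ and by $d^3\binom d2^b$ respectively, are at most $(C_1i/b)^i$ with $C_1$ absolute. Fix $\epsilon<1/2$ with $C_1\epsilon\leq\frac12$. Then the terms with $i\geq r$ total $O(b^{-r})$. Thus
\begin{equation}\label{alpha}
\alpha=\sum_{1\leq i<r}\binom bi\binom d2^{-i}\sum_kR_{k,i}\,\omega_k^{b-i}+O(g^{-r}),
\end{equation}
and, up to $O(g^{-r})$,
$$\alpha^*-\alpha=\sum_{i<r}\binom bi\binom d2^{-i}\sum_{k\geq1}\Big(\Big(\frac{Q(d-k)}{Q(d)}-1\Big)R_{k,i}+\frac{R^*_{k,i}}{Q(d)}\Big)\omega_k^{b-i}.$$
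Apply \eqref{classes} and Lemma \ref{expand}. The $i$-th term of $\alpha$ is regular of order $i$. In $\alpha^*-\alpha$, the part with $R_i$ has order $i+1$, because $Q(d-k)/Q(d)-1=-3k/d+\cdots$. The part with $R_i^*$ has order $i+3$. In both cases the leading term comes from $R_1=-P$, and it is as stated.

In particular $F_{k,i}\leq C\binom k2^i$ for all $k$ and all large $i$. Take $r$ large. Use $\binom k2\leq(k/d)^2\binom d2$, together with $x^i(1-x)^{b-i}\leq\binom bi^{-1}$ for $0\leq x\leq1$. The terms of the sum in \eqref{eqA} with $r\leq i\leq b-r$ then total at most
$$Cd^3\binom d2^b\sum_{i=r}^{b-r}\binom bi^{-1}=O\Big(g^{-r}d^3\binom d2^b\Big).$$
By symmetry, the other terms give
$$\sum_{i<r,\ i\text{ even}}\binom bi\sum_kkF_{k,i}\,(d-k)F_{d-k,b-i}.$$
Substitute \eqref{alpha}, with $(d-k,b-i)$ in place of $(d,b)$. Since $DF_i\in\mathcal Q_{2i+2}$, its error term changes $\beta$ by $O(g^{-r})$. We obtain
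$$\beta=\sum_{i,i'<r}\binom bi\binom{b-i}{i'}\binom d2^{-i-i'}d^{-2}\sum_kU^{i,i'}_k\,\omega_k^{b-i-i'}+O(g^{-r}),$$
where $U^{i,i'}=(DF_i-d^{-1}D^2F_i)R_{i'}$. By Lemma \ref{expand}, the term $(i,i')$ is regular of order $i+i'+2$. As $F_1=0$, only two terms matter through order $3$. The term $(0,0)$, where $m=4$, is
$$\frac1{d^2}\Big(P-\frac{DP}d+\frac{8DP}d-\frac{\rho(D^2P+DP)}{2d}\Big)+O(g^{-4}).$$
The term $(0,1)$ is $-\rho P^2/d^3+O(g^{-4})$.
\end{proof}

\begin{remark}
As $d\to\infty$, the leading term of $\alpha$ tends to $-\pi^2/(24g)$. This is the first correction to the volume of the principal stratum found in \cite{CMZ}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\xi=1/d$ and $\beta^*=2\beta/(1-\xi)$. Since $3Q(d)=(2d-1)\binom d2$, formula \eqref{weighted} gives
$$s^*_{d,g}-\frac{72}{2d+5}=\frac{72(2-\xi)}{(2+5\xi)^2}\cdot\frac{\beta^*-\xi(\alpha^*-\alpha)}{1+\alpha+\dfrac{(2-\xi)(\alpha^*-\alpha)+6\beta^*}{2+5\xi}}.$$
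By Proposition \ref{regular} and the geometric series, this is regular of order $2$. Up to $O(g^{-4})$ it equals
$$36\big(1-\tfrac{11}2\xi\big)(1+\rho\xi P)\big(2(1+\xi)\beta-3\rho\xi^3DP\big),$$
and, again up to $O(g^{-4})$, this is
$$72\xi^2P+36\xi^3\big((14-4\rho)DP-\rho D^2P-9P\big).$$
Setting $\xi=\rho/4g$ gives $\phi_2$ and $\phi_3$. So the theorem holds for $s^*_{d,g}$.

It remains to remove the weights. By Proposition \ref{regular}, $M_{d,b}$ lies between two positive constant multiples of $d^3\binom d2^b$. Also $A_{d,b}\leq M_{d,b}$ and $B_{d,b}\leq3M_{d,b}$. So the terms with $m\geq2$ in \eqref{eqprim} total at most
\begin{equation}\label{imprimitive}
C\sum_{m|d,\ m\geq2}\sigma_1(m)m^b\Big(\frac dm\Big)^3\binom{d/m}2^b\leq C\,2^{-b}M_{d,b}.
\end{equation}
By Proposition \ref{AB}, $N_0+N_1-A_{d,b}$ is zero or one of these terms when $d>2$. Hence $s(W_{d,g})=s^*_{d,g}+O(2^{-b})$. For $d=2$ both numbers equal $8$.
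\end{proof}

\begin{proof}[Proof of Corollary \ref{simple}]
The transformation law of $E_2$ gives $P=\frac{\pi^2}{6\rho^2}-\frac1{2\rho}+O(1)$ as $\rho\to0$. Since $\phi_2$ is bounded, $\phi_2(\rho)=\frac{3\pi^2}4+O(\rho)$ for all $\rho>0$. Theorem \ref{main} now gives
$$s(W_{d,g})=\frac{72}{2d+5}+\frac{3\pi^2}{4g^2}+O\Big(\frac1{gd}+\frac1{g^3}\Big),$$
which is the assertion.
\end{proof}

\subsection{The components of $W_{d,g}$}

We need the following theorem of Gabai and Kazez \cite{GK}. An algebraic proof was given by Bujokas \cite{B}.

\begin{proposition}\label{connected}
For $d,g\geq2$, the space of primitive simply branched covers of $E$ of degree $d$ and genus $g$, with unordered branch points, is connected.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{components}]
Consider the tuple $(1,(1\,2\cdots d),(12),\ldots,(12))$. It generates $S_d$, so it defines a primitive cover. It is fixed by the half twists that exchange adjacent branch points. Together with Proposition \ref{connected}, this shows that the space $\mathcal H^\circ$ of primitive covers with \emph{ordered} branch points is connected.

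Recording the first $2g-3$ branch points makes $\mathcal H^\circ$ a fiber bundle over a configuration space of $E$. The fiber is the primitive part of $W_{d,g}(E)$ with the degenerate covers removed. Since $\mathcal H^\circ$ is connected, monodromy permutes the components of the fiber transitively.

The formula of Proposition \ref{chen} applies to each component \cite[Remark 2.4]{C}. One counts the sheets of that component of each type, summed over the $2g-3$ collisions of branch points. These counts are locally constant in the bundle, so they are the same for all primitive components. Every primitive component therefore has slope
$$s^\circ_{d,g}=\frac{72A^\circ_{d,b}}{9A^\circ_{d,b}+B^\circ_{d,b}}.$$
The tuple above shows that $A^\circ_{d,b}>0$. By \eqref{imprimitive}, $s^\circ_{d,g}=s^*_{d,g}+O(2^{-b})$, so $s^\circ_{d,g}$ has the expansion of Theorem \ref{main}.

The covers in a component of index $m$ factor through a fixed unramified cover $E'\to E$ of degree $m$. They are primitive covers of $E'$ of degree $d/m$, with one moving branch point. After a finite base change, the component thus maps onto a primitive component of $W_{d/m,g}(E')$, compatibly with the maps to $\Mg$. Its slope is therefore $s^\circ_{d/m,g}$.

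The indices that occur are exactly the divisors $m<d$ of $d$. If $d$ is prime, only $m=1$ occurs. If $d$ is composite, several occur, and the limits $72/(2d/m+5)$ of their slopes as $g\to\infty$ are distinct.
\end{proof}

\subsection{Effective divisors}

\begin{proof}[Proof of Corollary \ref{base}]
A simply branched degree $d$ cover of $E$ lies on a component $W'$ of $W_{d,g}(E)$, for a suitable choice of the constant sections. Since $\phi_2>0$, Theorem \ref{components} gives $s(W')\geq\frac{72}{2d+5}-Cg^{-3}$. We have $W'\ldotp\lambda>0$ and $W'\ldotp\delta_i\geq0$ for all $i$. So an effective divisor of smaller slope has negative degree on $W'$, and must contain its image.
\end{proof}

In all the families considered here, the elliptic curve is fixed and the branch points collide two at a time. We close by asking about the others.

\begin{question}
Pull back the space of admissible covers along an arbitrary curve in $\overline{\mathcal M}_{1,2g-2}$ that meets the interior. What is the largest slope obtained in this way, as a function of $d$ and $g$?
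\end{question}

\end{document}
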